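\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sech}{\operatorname{sech}}

\title[The $L^1$ endpoint of hypercontractivity]{The $L^1$ endpoint of hypercontractivity for nonautonomous parabolic equations with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much summability is gained from $L^1$ data by the evolution operator $G(t,s)$ of a nonautonomous parabolic equation in $\Rd$ with unbounded Lipschitz drift, when the tight evolution system of measures satisfies a logarithmic Sobolev inequality. Markov's inequality for $G(t,s)f$ at level $\lambda$ improves by the factor $\min\{1,(d+\log\lambda)^{1/6}/\sqrt{\log\lambda}\}$, and this is optimal in $d$ and $\lambda$ simultaneously. For smoother drifts the optimal exponent decreases from $1/6$ to $1/8$. In particular, the analogue of Talagrand's convolution conjecture is false for time dependent drifts, already for $d=1$. For autonomous, possibly nonsymmetric, operators we prove Talagrand's rate in every fixed dimension, and we show that no dimension free improvement of Markov's inequality exists. The estimates extend to semilinear equations.
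\end{abstract}

\maketitle

\section{Introduction}

We study the summability of the solution to
\begin{equation}\label{CP}
\left\{\begin{array}{ll}
D_tu(t,x)=(\A(t)u)(t,x)+\psi(t,u(t,x)), & t>s,\ x\in\Rd,\\[1mm]
u(s,x)=f(x), & x\in\Rd,
\end{array}\right.
\end{equation}
when $f$ is merely integrable. Here
$$\A(t)={\rm Tr}(Q(t)D^2)+\langle b(t,x),\nabla\rangle$$
is uniformly elliptic, and the drift $b$ is unbounded and Lipschitz continuous in $x$.

Under a Lyapunov condition the linear equation is governed by a Markov evolution operator $G(t,s)$. There is a tight family of probability measures $\mu_t$ such that $G(t,s)$ is a contraction from $L^p(\Rd,\mu_s)$ to $L^p(\Rd,\mu_t)$, see \cite{KLL}. If these measures satisfy a logarithmic Sobolev inequality, then $G(t,s)$ is hypercontractive \cite{ALL}. Angiuli and Lunardi \cite[Thm.~5.11]{AL} carried this over to \eqref{CP}: if $\xi\psi(t,\xi)\le\psi_0\xi^2$, then for some $c>0$
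$$\|u(t,\cdot)\|_{L^{p(t)}(\Rd,\mu_t)}\le e^{\psi_0(t-s)}\|f\|_{L^p(\Rd,\mu_s)},\qquad p(t)=1+(p-1)e^{c(t-s)}.$$
Further results of this kind are in \cite{AAL}.

For $p=1$ this estimate gives no gain, and in fact the Ornstein--Uhlenbeck semigroup does not map $L^1$ into any $L^q$ with $q>1$. What one may still expect is an improvement of Markov's inequality,
\begin{equation}\label{Tal}
\mu_t\big(|G(t,s)f|>\lambda\|f\|_{L^1(\Rd,\mu_s)}\big)\le\frac{C}{\lambda\sqrt{\log\lambda}},\qquad\lambda>1,
\end{equation}
with $C$ independent of the dimension. Talagrand \cite{Tal} conjectured this for the heat semigroup on the discrete cube. After the work of Chen \cite{Chen} and of Xiang and Zhang \cite{XZ}, the conjecture was proved by Lu, Guo and Fang \cite{LGF}; see also \cite{Shap}. For the Ornstein--Uhlenbeck semigroup, \eqref{Tal} was obtained up to a power of $\log\log\lambda$ in \cite{BBBOW}, with a constant depending on $d$, and by Eldan and Lee \cite{EL}, with a dimension free constant. The sharp form is due to Lehec \cite{Leh}. The question of which other diffusions satisfy \eqref{Tal} was raised by Gozlan, Li, Madiman, Roberto and Samson \cite{GLMRS}, which is the earlier work closest to the present one. They proved \eqref{Tal} for the one dimensional operators $D^2-U'D$, with $U$ even and $0<c\le U''\le C$, under further conditions on the derivatives of $U$ up to the fourth order.

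We find the exact endpoint estimate for the operators $\A(t)$, and it is not \eqref{Tal}. Let $\nabla_xb$ be bounded and $\theta$-H\"older continuous in $x$, with $\theta\in[0,1]$; the value $\theta=0$ corresponds to a Lipschitz drift. Set
\begin{equation}\label{Phi}
\Phi_\theta(d,\lambda):=\min\bigg\{1,\ \frac{(d+\log\lambda)^{1/(6+2\theta)}}{\sqrt{\log\lambda}}\bigg\}.
\end{equation}
In Theorem \ref{main} we show that the logarithmic Sobolev inequality implies
\begin{equation}\label{intro-main}
\mu_t\big(|G(t,s)f|>\lambda\|f\|_{L^1(\Rd,\mu_s)}\big)\le\frac C\lambda\,\Phi_\theta(d,\lambda),\qquad\lambda>1,
\end{equation}
with $C$ independent of $d$ and $\lambda$. In Theorem \ref{sharp} we show that this bound is attained, up to a constant, \emph{for every $d$, $\lambda$ and $\theta$}, by arbitrarily small perturbations of the Ornstein--Uhlenbeck operator.

Thus in a fixed dimension the optimal gain is $(\log\lambda)^{-1/3}$ for Lipschitz drifts and $(\log\lambda)^{-3/8}$ for drifts with bounded second order derivatives. Bounds on all the higher order space derivatives do not improve the exponent $3/8$. In high dimension, for Lipschitz drifts, the gain starts only at $\log\lambda\approx d^{1/3}$.

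The two differences between \eqref{Tal} and \eqref{intro-main} have different causes. The loss in the exponent is due to the dependence on time: for autonomous operators, symmetric or not, \eqref{Tal} holds with a constant depending on $d$ (Theorem \ref{auto}). The dependence on the dimension is already present in the autonomous case. In high dimension there are nonsymmetric operators, arbitrarily close to the Ornstein--Uhlenbeck one, for which Markov's inequality is arbitrarily close to an equality (Theorem \ref{nofree}). Our counterexamples do not concern operators that are both autonomous and symmetric.

The exponent in \eqref{Phi} can be explained as follows. At level $\lambda$ only data whose logarithmic gradient is at most $a\approx\sqrt{d+\log\lambda}$ matter. On such data the nonlinear part of the drift acts like a potential $a|x|^{1+\theta}$, which competes with diffusion at the length $\ell=a^{-1/(3+\theta)}$. Below this length $\log G(t,s)f$ is convex up to a bounded error. Above it the drift can confine the measure $G(t,s)f\,d\mu_t$. The gain is $1/(\ell\sqrt{\log\lambda})$.

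The upper bounds are proved in Section 3. They use the Gaussian theorem of Eldan, Lee and Lehec, which we apply on the Wiener space over short time intervals, and an averaging in time borrowed from Chen \cite{Chen}. The examples are in Section 4. To hide a large gradient in high dimension we use random coding \cite{Sha,HV} and the random energy model \cite{Der}. Section 5 deals with problem \eqref{CP}.

\subsection*{Notations}
We write $\gamma_n$ for the standard Gaussian measure in $\R^n$, $B_R$ for the open ball of radius $R$ about the origin, $\chi_A$ for the characteristic function of $A$, and $\Lip(f)$ for the Lipschitz constant of $f$. The symbol $\|\cdot\|$ is the operator norm of a matrix or of a multilinear map, and $\|\cdot\|_\infty$ is the supremum of the relevant pointwise norm. $D^j$ is the space derivative of order $j$. The positive constants $C$ and $c$ may change from line to line. They do not depend on $d$, except in Subsection 3.2.

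\section{Assumptions and preliminary results}

Throughout, $I$ is $\R$ or an open right halfline, and $L\ge1$, $\theta\in[0,1]$ are fixed.

\begin{hyp}\label{base}
For some $\alpha\in(0,1)$ the entries of $Q$ are in $C^{\alpha/2}_{\rm loc}(I)$, and those of $b$ and $\nabla_xb$ are in $C^{\alpha/2,\alpha}_{\rm loc}(I\times\Rd)$. Moreover, for $t\in I$ and $x,y\in\Rd$,
\begin{enumerate}[\rm (i)]
\item $Q(t)$ is symmetric, with eigenvalues in $[1/L,L]$;
\item $\|\nabla_xb(t,x)\|\le L$ and $\|\nabla_xb(t,x)-\nabla_xb(t,y)\|\le2L|x-y|^\theta$;
\item $|b(t,0)|\le L\sqrt d$ and $\langle b(t,x),x\rangle\le Ld-|x|^2/L$.
\end{enumerate}
\end{hyp}

We have $\A(t)|x|^2\le4Ld-2|x|^2/L$. Hence, by \cite{KLL}, the evolution operator $G(t,s)$ exists, and so does a tight family of probability measures $\{\mu_t:t\in I\}$ such that
\begin{equation}\label{inv}
\int_{\Rd}G(t,s)f\,d\mu_t=\int_{\Rd}f\,d\mu_s,\qquad s<t,
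\end{equation}
for all Borel $f\ge0$. We fix such a family. Apply \eqref{inv} to $\min\{|x|^2,n\}$ and use $G(t,s)|x|^2\le e^{-2(t-s)/L}|x|^2+2L^2d$. Letting $t\to\infty$, by tightness, and then $n\to\infty$, we get
\begin{equation}\label{mom}
\int_{\Rd}|x|^2\,d\mu_s\le2L^2d,\qquad s\in I.
\end{equation}

\begin{hyp}\label{LSI}
There is $K>0$ such that
$$\int_{\Rd}g^2\log\frac{g^2}{\|g\|^2_{L^2(\Rd,\mu_t)}}\,d\mu_t\le K\int_{\Rd}|\nabla g|^2d\mu_t,\qquad t\in I,\ g\in C^1_b(\Rd).$$
\end{hyp}

By \cite[Sect.~3]{ALL}, this holds with $K=2\sup_t\|Q(t)\|/\kappa$ whenever $\langle\nabla_xb\,\xi,\xi\rangle\le-\kappa|\xi|^2$ for some $\kappa>0$ and all $\xi$. By \eqref{mom} and Herbst's argument \cite[Sect.~5.4]{BGL}, Hypothesis \ref{LSI} implies
\begin{equation}\label{herbst}
\mu_t(|x|\ge L\sqrt{2d}+R)\le e^{-R^2/K},\qquad R>0.
\end{equation}

We shall use the probabilistic representation of $G(t,s)$. Let $\tau=t-s$. For a continuous path $\omega:[0,\tau]\to\Rd$ let $\X[\omega]$ be the solution of
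$$\X[\omega]_\sigma=\omega_\sigma+\int_0^\sigma b(t-r,\X[\omega]_r)\,dr,\qquad0\le\sigma\le\tau.$$
Let $W$ be a Brownian motion and $\cN_\sigma=\int_0^\sigma\sqrt{2Q(t-r)}\,dW_r$. By It\^o's formula,
$$G(t,s)f(x)=\E f(X_\tau),\qquad X:=\X[x+\cN].$$

Assume now $\tau\le1/(2L)$. Given a second path $k$, let $J$ solve the linearized equation $J_\sigma=k_\sigma+\int_0^\sigma\nabla_xb(t-r,\X[\omega]_r)J_r\,dr$; it is linear in $k$. Subtracting the integral equations and using Hypothesis \ref{base}(ii), we find
\begin{equation}\label{lin}
\begin{aligned}
\|\X[\omega+k]-\X[\omega]\|_\infty&\le2\|k\|_\infty,\\
\|\X[\omega+k]-\X[\omega]-J\|_\infty&\le16L\tau\|k\|_\infty^{1+\theta}.
\end{aligned}
\end{equation}
Finally, let $h\in\Rd$ and let $k$ be adapted and absolutely continuous, with $k_0=h$ and $|\dot k|\le2|h|/\tau$. The integral $M=\int_0^\tau\langle(2Q(t-r))^{-1/2}\dot k_r,dW_r\rangle$ has quadratic variation $[M]\le2L|h|^2/\tau$, and Girsanov's theorem gives
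\begin{equation}\label{gir}
G(t,s)F(x+h)=\E\big[F(\X[x+\cN+k]_\tau)\,e^{-M-[M]/2}\big].
\end{equation}

Part (ii) of the next lemma is a form of Wang's Harnack inequality \cite{Wang}.

\begin{lemm}\label{loglip}
Let Hypothesis \ref{base} hold, let $\tau=t-s\le1/(2L)$, and let $g=G(t,s)F$ with $F$ positive, bounded and Borel.
\begin{enumerate}[\rm (i)]
\item $\Lip(\log g)\le2\Lip(\log F)$.
\item If $1\le F\le e^m$ with $m>0$, then $\Lip(\log g)\le2\sqrt{Lm/\tau}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Statement (i) follows from \eqref{lin} with $k$ constant. For (ii), set $h_\sigma=(1-\sigma/\tau)h$ and
$$k_\sigma=h_\sigma-\int_0^\sigma\big(b(t-r,X_r+h_r)-b(t-r,X_r)\big)dr.$$
Then $\X[x+\cN+k]_\sigma=X_\sigma+h_\sigma$, which equals $X_\tau$ at $\sigma=\tau$. By \eqref{gir} and H\"older's inequality, for $q>1$,
$$g(x+h)\le g(x)^{1-1/q}\big(e^m\,\E e^{-qM-q[M]/2}\big)^{1/q}\le g(x)\exp\big(m/q+qL|h|^2/\tau\big).$$
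For small $|h|$ we can take $q=\sqrt{m\tau/L}/|h|$, and (ii) follows.
\end{proof}

The dimension enters our estimate only through the following reduction.

\begin{prop}\label{red}
Let Hypotheses \ref{base} and \ref{LSI} hold and let $s<t$. There are $\tau_1\in(0,\min\{t-s,1/(2L)\}]$ and $C_*\ge1$, depending only on $L$, $K$ and $\min\{t-s,1\}$, with the following property. Let $\|f\|_{L^1(\Rd,\mu_s)}=1$, $\lambda\ge2$ and $a=C_*\sqrt{d+\log\lambda}$. Then there are a function $F$ and a ball $B\subset B_a$ such that
$$1\le F\le e^{a^2},\qquad\Lip(\log F)\le a,\qquad\int_{\Rd}F\,d\mu_{t-\tau_1}\le2,$$
$$|G(t,s)f|\le G(t,t-\tau_1)F\ \text{ in }B,\qquad\mu_t(\Rd\setminus B)\le\lambda^{-2}.$$
\end{prop}
\begin{proof}
We use the bounds \eqref{kernel} for the transition density, with the constants $\tau_0$ and $C_0$ of the Appendix. By \eqref{inv}, $\mu_s$ has the density $\rho_s(y)=\int p(s+\tau_0,s,x,y)\,\mu_{s+\tau_0}(dx)$. The lower bound in \eqref{kernel}, Jensen's inequality and \eqref{mom} give
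$$\rho_s(y)\ge e^{-C_1(d+|y|^2)},\qquad s\in I,$$
with $C_1=C_1(L)$. Set $3\tau_1=\min\{t-s,\tau_0,1/(C_0(C_1+1))\}$. Replacing $f$ by $G(t-3\tau_1,s)|f|$, we may assume that $f\ge0$ and $s=t-3\tau_1$. The upper bound in \eqref{kernel} yields
\begin{equation}\label{ratio}
\frac{p(t,s,x,y)}{\rho_s(y)}\le e^{C(d+|x|^2)-|y|^2},\qquad\frac{p(s+\tau_1,s,x,y)}{\rho_s(y)}\le e^{C(d+|y|^2)}.
\end{equation}

By \eqref{herbst} there is a centered ball $B$ of radius $C\sqrt{d+\log\lambda}$ with $\mu_t(\Rd\setminus B)\le\lambda^{-2}$. By the first inequality in \eqref{ratio} there is $R\le C\sqrt{d+\log\lambda}$ such that $G(t,s)(f\chi_{\Rd\setminus B_R})\le1$ in $B$. By the second one,
$$F_0:=1+G(s+\tau_1,s)(f\chi_{B_R})\le e^{C(d+\log\lambda)}.$$
In view of Lemma \ref{loglip}(ii) and \eqref{inv}, $F:=G(s+2\tau_1,s+\tau_1)F_0$ has all the required properties.
\end{proof}

On average in time the gain over Markov's inequality is a full logarithm. The corresponding fact on the discrete cube is \cite[Lemma 4]{Chen}.

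\begin{lemm}\label{average}
Let Hypotheses \ref{base} and \ref{LSI} hold. If $F\ge0$ is bounded and Lipschitz continuous and $\int F\,d\mu_s\le2$, then
$$\int_s^\infty\mu_t\big(G(t,s)F>\lambda\big)\,dt\le\frac{CKL}{\lambda\log\lambda},\qquad\lambda\ge8.$$
\end{lemm}
\begin{proof}
Let $u=G(\cdot,s)F$. Fix a smooth $\Psi$ which vanishes in $(-\infty,1/2]$ and equals $1$ in $[1,\infty)$, and set $w=\Psi(u/\lambda)$. Define $\Xi$ by $\Xi''(\xi)=\lambda^{-2}\Psi'(\xi/\lambda)^2$ and $\Xi(0)=\Xi'(0)=0$, so that $0\le\Xi(\xi)\le C\xi/\lambda$ for $\xi\ge0$.

Let $X$ be the process associated with $G(T,s)$, with initial law $\mu_T$. Then $X_\sigma$ has law $\mu_{T-\sigma}$, and $u(T-\sigma,X_\sigma)$ is a bounded martingale. It\^o's formula for $\Xi$ gives
$$\int_s^T\!\!\int_{\Rd}\langle Q(t)\nabla w,\nabla w\rangle\,d\mu_t\,dt\le\int_{\Rd}\Xi(F)\,d\mu_s\le\frac C\lambda.$$
Since $\mu_t(w(t,\cdot)\ne0)\le4/\lambda$, Jensen's inequality and Hypothesis \ref{LSI} give
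$$\log(\lambda/4)\,\mu_t(u(t,\cdot)>\lambda)\le\log(\lambda/4)\int_{\Rd}w^2d\mu_t\le K\int_{\Rd}|\nabla w|^2d\mu_t.$$
We integrate in $t$ and let $T\to\infty$.
\end{proof}

Define $\phi(z)=z/\sqrt{1+\log(1/z)}$ for $0<z\le1$, and $\phi(z)=1$ for $z>1$. This function is continuous and nondecreasing, and $\phi(2z)\le4\phi(z)$. Combined with Markov's inequality for small levels, the Gaussian result of Eldan and Lee \cite{EL}, in the sharp form of Lehec \cite{Leh}, reads as follows.

\begin{thm}[\cite{Leh}]\label{lehec}
Let $H\in C^2(\R^n)$ be positive and satisfy $D^2\log H\ge-\kappa\,{\rm Id}$, with $\kappa\ge0$. Then
$$\gamma_n(H>\lambda)\le C\max\{1,\kappa\}\,\phi\Big(\frac1\lambda\int_{\R^n}H\,d\gamma_n\Big),\qquad\lambda>0,$$
where $C$ is an absolute constant.
\end{thm}

\section{Weak type estimates}

\subsection{The general case}
In the next two statements we assume Hypothesis \ref{base}, and we consider $g=G(t,t-\tau)F$, where $F$ is positive and bounded and
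\begin{equation}\label{scale}
\Lip(\log F)\le a,\qquad0<\tau\le\frac1{2L},\qquad a\,\tau^{(3+\theta)/2}\le1.
\end{equation}
The constants depend only on $L$.

\begin{lemm}\label{convex}
For every $x\in\Rd$ there is $v_x\in\Rd$, with $|v_x|\le2a+C\tau^{-1/2}$, such that
\begin{equation}\label{support}
\log g(x+h)\ge\log g(x)+\langle v_x,h\rangle-C\Big(1+\frac{|h|^2}\tau\Big),\qquad h\in\Rd.
\end{equation}
\end{lemm}
\begin{proof}
We apply \eqref{gir} with
$$k_\sigma=\Big(1-\frac\sigma\tau\Big)h-\int_0^\sigma\Big(1-\frac r\tau\Big)\nabla_xb(t-r,X_r)h\,dr.$$
Both $k$ and $M$ are linear in $h$, and $\|k\|_\infty\le2|h|$. The solution of the linearized equation is $J_\sigma=(1-\sigma/\tau)h$, which vanishes at $\sigma=\tau$. By \eqref{lin}, $|\X[x+\cN+k]_\tau-X_\tau|\le C\tau|h|^{1+\theta}$. Therefore
$$g(x+h)\ge\exp\big(-Ca\tau|h|^{1+\theta}-L|h|^2/\tau\big)\,\E[F(X_\tau)e^{-M}].$$
By Jensen's inequality the last expectation is at least $g(x)e^{\langle v_x,h\rangle}$, where $\langle v_x,h\rangle:=-\E[F(X_\tau)M]/g(x)$. By \eqref{scale},
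$$a\tau|h|^{1+\theta}\le(|h|/\sqrt\tau)^{1+\theta}\le1+|h|^2/\tau,$$
and \eqref{support} follows. The bound for $v_x$ comes from \eqref{support} with $h=\sqrt\tau\,v_x/|v_x|$, since $\Lip(\log g)\le2a$.
\end{proof}

\begin{prop}\label{local}
For $0<\sigma\le\tau$ and $\lambda>0$ we have, at every point of $\Rd$,
$$G(t+\sigma,t)\chi_{\{g>\lambda\}}\le C\,\phi\big(\lambda^{-1}G(t+\sigma,t)g\big).$$
\end{prop}
\begin{proof}
Fix $x$, and let $\X$ and $\cN$ be associated with $G(t+\sigma,t)$. Let $(e_i)$ be an orthonormal basis of $L^2((0,\sigma);\Rd)$. For $\xi\in\R^n$ set
$$k^\xi=\sum_{i=1}^n\xi_i\int_0^{\cdot}\sqrt{2Q(t+\sigma-r)}\,e_i(r)\,dr,\qquad z(\xi)=\X[x+k^\xi]_\sigma,$$
and $\Gamma(\xi)=\log g(z(\xi))$. We have $\|k^\xi\|_\infty\le\sqrt{2L\tau}\,|\xi|$. By \eqref{lin}, the increment $z(\xi+\eta)-z(\xi)$ has length at most $C\sqrt\tau|\eta|$, and it differs from a linear function of $\eta$ by at most $C\tau^{(3+\theta)/2}|\eta|^{1+\theta}$. Moreover $|v_{z(\xi)}|\tau^{(3+\theta)/2}\le C$. Hence \eqref{support} provides vectors $w_\xi\in\R^n$ and a constant $C_2=C_2(L)$ such that
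$$\Gamma(\zeta)\ge\Gamma(\xi)+\langle w_\xi,\zeta-\xi\rangle-C_2(1+|\zeta-\xi|^2),\qquad\xi,\zeta\in\R^n.$$

Let $\widetilde\Gamma(\zeta)$ be the supremum of the right hand side over $\xi$. Then $\Gamma-C_2\le\widetilde\Gamma\le\Gamma$, and $\widetilde\Gamma+C_2|\cdot|^2$ is convex. Since $\Gamma$ is Lipschitz continuous, a mollification of $\widetilde\Gamma$ is a smooth function within distance $C_2+1$ of $\Gamma$, with Hessian at least $-2C_2\,{\rm Id}$. Theorem \ref{lehec}, applied to its exponential, gives
$$\gamma_n(g\circ z>\lambda)\le C\phi\Big(\frac1\lambda\int_{\R^n}g\circ z\,d\gamma_n\Big),$$
with $C$ independent of $n$. Choose $\xi_i=\int_0^\sigma\langle e_i,dW\rangle$. By the It\^o--Nisio theorem, $k^\xi\to\cN$ uniformly, almost surely, as $n\to\infty$. Since $g$ is bounded and continuous, we conclude by Fatou's lemma and dominated convergence.
\end{proof}

\begin{thm}\label{main}
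Let Hypotheses \ref{base} and \ref{LSI} hold, and let $s<t$. There is $C$, depending only on $L$, $K$ and $\min\{t-s,1\}$, such that
$$\mu_t\big(|G(t,s)f|>\lambda\|f\|_{L^1(\Rd,\mu_s)}\big)\le\frac C\lambda\,\Phi_\theta(d,\lambda)$$
for every $f\in L^1(\Rd,\mu_s)$ and $\lambda>1$.
\end{thm}
\begin{proof}
Let $\|f\|_{L^1(\Rd,\mu_s)}=1$ and $\Lambda=\log\lambda$. By Markov's inequality we may assume $\lambda\ge64$. Take $\tau_1$, $a$ and $F$ from Proposition \ref{red}, and set
$$u(r)=G(r,t-\tau_1)F,\qquad\tau=\tau_1(2a)^{-2/(3+\theta)}.$$
Then $\min\{1,(\tau\Lambda)^{-1/2}\}\le C\Phi_\theta(d,\lambda)$, and also $\lambda^{-1}\le\Phi_\theta(d,\lambda)$. So we may assume $\tau\Lambda\ge1$, again by Markov's inequality, and it is enough to show that
\begin{equation}\label{goal}
\lambda\,\mu_t(u(t)>\lambda)\le C(\tau\Lambda)^{-1/2}.
\end{equation}

By Lemma \ref{loglip}(i), the function $u(t-\tau)$ satisfies \eqref{scale} with $2a$ in place of $a$. We integrate the inequality of Proposition \ref{local} with respect to $\mu_{t+\sigma}$ and use \eqref{inv}:
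\begin{equation}\label{integrated}
\mu_t(u(t)>\lambda)\le C\int_{\Rd}\phi\big(u(t+\sigma)/\lambda\big)\,d\mu_{t+\sigma},\qquad0<\sigma\le\tau.
\end{equation}
Let $n$ be the integer part of $\tau\Lambda$. Then $1\le n\le\Lambda/2$, and
$$\phi(z)\le\frac z{\sqrt n}+\sum_{j=1}^n\frac{e^{1-j}}{\sqrt j}\,\chi_{\{z>e^{-j}\}},\qquad z>0.$$
We average \eqref{integrated} over $\sigma\in(0,\tau)$ and apply Lemma \ref{average} at the levels $\lambda e^{-j}\ge\sqrt\lambda\ge8$. This gives
$$\lambda\,\mu_t(u(t)>\lambda)\le\frac C{\sqrt n}+\frac C{\tau\Lambda}\sum_{j=1}^n\frac1{\sqrt j},$$
and \eqref{goal} follows.
\end{proof}

\subsection{The autonomous case}
Let $Q$ and $b$ be independent of $t$. Then $G(t,s)=T(t-s)$ for a semigroup $T(t)$, and we take $\mu_t=\mu$, the invariant measure. Here one can use convexity in time instead of convexity in space.

\begin{thm}\label{auto}
Let Hypotheses \ref{base} and \ref{LSI} hold, with $\theta=0$ and coefficients independent of time. For $t>0$ there is $C=C(d,L,K,t)$ such that
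$$\mu\big(|T(t)f|>\lambda\|f\|_{L^1(\Rd,\mu)}\big)\le\frac C{\lambda\sqrt{\log\lambda}},\qquad f\in L^1(\Rd,\mu),\ \lambda>1.$$
\end{thm}
\begin{proof}
We may assume that $\|f\|_{L^1(\Rd,\mu)}=1$ and that $\lambda$ is large. Take $\tau_1$, $a$, $F$ and $B$ from Proposition \ref{red}, and fix $x\in B$.

{\em Step 1.} Let $\sigma\in[\tau_1/2,2\tau_1]$, $n=\lceil a^2\rceil$ and $\delta=\sigma/n$. Consider the Euler scheme
$$x_0=x,\qquad x_{j+1}=x_j+\delta b(x_j)+\cN_{(j+1)\delta}-\cN_{j\delta},$$
and set $E_\sigma=\E F(x_n)$. Let $o_j=\sup_{0\le r\le\delta}|\cN_{j\delta+r}-\cN_{j\delta}|$. The variables $o_j^2/\delta$ are independent, and their common law has an exponential moment and does not depend on $\delta$. So, for $C$ large, the event
$$\Omega_\sigma=\Big\{\sum_{j<n}o_j^2\le C,\quad\sup_{r\le\sigma}|\cN_r|\le Ca\Big\}$$
has probability at least $1-e^{-n}/2$. Since $1\le F\le e^n$, it carries at least half of each of the expectations $\E F(X_\sigma)$ and $\E F(x_n)$. In $\Omega_\sigma$, Gronwall's lemma gives $|X_r|+|x_j|\le Ca$ and
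$$|X_\sigma-x_n|\le C\sum_{j<n}\delta(a\delta+o_j)\le C\Big(\frac an+\frac1{\sqrt n}\Big)\le\frac Ca.$$
As $\Lip(\log F)\le a$, we obtain $cE_\sigma\le T(\sigma)F(x)\le CE_\sigma$.

{\em Step 2.} The density of $(x_1,\dots,x_n)$ is $q_\sigma=\sigma^{-nd/2}\exp(S_0-S_1/\sigma-\sigma S_2)$, where the functions $S_0,S_1,S_2$ do not depend on $\sigma$, and
$$S_1=\frac n4\sum_{j<n}|Q^{-1/2}(x_{j+1}-x_j)|^2,\qquad S_2=\frac1{4n}\sum_{j<n}|Q^{-1/2}b(x_j)|^2.$$
Put $\sigma_\pm=\tau_1e^{\pm h}$ with $0\le h\le1/(2a)$. Then
$$\sqrt{q_{\sigma_+}q_{\sigma_-}}=q_{\tau_1}\exp\big(-(\cosh h-1)(S_1/\tau_1+\tau_1S_2)\big).$$
For the scheme with $\sigma=\tau_1$ we have $S_1+S_2\le Ca^2$ in $\Omega_{\tau_1}$. The Cauchy--Schwarz inequality therefore gives $\sqrt{E_{\sigma_+}E_{\sigma_-}}\ge cE_{\tau_1}$. By Step 1,
$$B\cap\{T(\tau_1)F>\lambda\}\subset\{T(\sigma_+)F>c\lambda\}\cup\{T(\sigma_-)F>c\lambda\}.$$
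Averaging over $h$ and using Lemma \ref{average}, we find that the measure of the left hand side is at most $Ca/(\lambda\log\lambda)$. Since $a\le C\sqrt{\log\lambda}$, the statement follows from Proposition \ref{red}.
\end{proof}

\section{Optimality of the estimates}

In this section $Q={\rm Id}$ and $b(t,x)=-x+\beta(t,x)$, where $\beta$ is smooth and
\begin{equation}\label{small}
|\beta|\le\eps,\qquad\|\nabla_x\beta\|\le\eps,\qquad\|\nabla_x\beta(t,x)-\nabla_x\beta(t,y)\|\le\eps|x-y|^\theta,
\end{equation}
with $\eps\in(0,1/2]$. Hypotheses \ref{base} and \ref{LSI} then hold with $L=2$ and $K=4$.

We shall use twice the following inequality. If $\pi_1,\dots,\pi_N$ are independent copies of a random variable $\pi\ge0$ with mean $1$, then for every $M>0$
\begin{equation}\label{LLN}
\E\Big|\frac1N\sum_{j=1}^N\pi_j-1\Big|\le2\,\E[\pi\chi_{\{\pi>M\}}]+\sqrt{M/N}.
\end{equation}
Indeed, the variance of $\pi\chi_{\{\pi\le M\}}$ does not exceed $M$.

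\subsection{The nonautonomous case}
We first construct a positive solution $\Pi$ of the backward heat equation in $\R^n$ which is almost constant at time $1$, and has a logarithmic gradient of order $\sqrt n$ shortly afterwards. The construction is the random coding argument near the capacity of a Gaussian channel \cite{Sha,HV}.

Let $Y$ be a Brownian motion in $\R^n$ with $Y_0=0$. For $\omega,y\in\R^n$ and $\sigma<8$ set
$$\pi_\omega(\sigma,y)=\Big(\frac8{8-\sigma}\Big)^{n/2}\exp\Big(\frac{|\omega|^2}{16}-\frac{|\omega-y|^2}{2(8-\sigma)}\Big).$$
The martingale $\pi_\omega(\sigma,Y_\sigma)$ is the density process of the law $\Pp_\omega$ of $Y$ conditioned on $Y_8=\omega$. We write $\E_\omega$ for the corresponding expectation.

\begin{lemm}\label{code}
There is an absolute constant $\delta_0>0$ with the following property. Let $n^{-1/3}\le\delta\le\delta_0$, $m=\log(1/\delta)$ and $\sigma_*=1+m\delta$. Then there are points $\omega_1,\dots,\omega_N\in\R^n$ and a smooth map $\nu:\R^n\to\R^n$, with $|\nu|\le1$ and $\|D^i\nu\|_\infty\le C_i\delta^{-i/2}$ for absolute constants $C_i$, such that, setting
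$$\Pi=\frac1N\sum_{j=1}^N\pi_{\omega_j},\qquad\xi_j=\frac{\omega_j-Y_{\sigma_*}}{\sqrt{n(8-\sigma_*)}},$$
$$\Omega_j=\Big\{\big||\xi_j|-1\big|\le\frac1m,\quad\int_{1+\delta}^{\sigma_*}|\xi_j-\nu(Y_\sigma)|\,d\sigma\le\delta\Big\},$$
we have
\begin{gather}
\int_{\R^n}|\Pi(1,\cdot)-1|\,d\gamma_n\le\frac18,\qquad\frac1N\sum_{j=1}^N\Pp_{\omega_j}(\Omega_j^c)\le\frac18,\label{code1}\\
\frac1N\sum_{j=1}^N\E_{\omega_j}e^{m||\xi_j|-1|}\le4.\label{code2}
\end{gather}
\end{lemm}
\begin{proof}
Set $\iota=\frac n2\log\frac87$, $\kappa=n\delta/112$ and $N=\lceil e^{\iota+2\kappa}\rceil$. Note that $n/\kappa^2\le C\delta$ and $e^{-\kappa/2}\le C\delta$. Choose the $\omega_j$ independently with the law of $Y_8$. Let $j(y)$ be the first index which maximizes $\pi_{\omega_j}(1,y)$, and let $\nu_0(y)$ be the unit vector in the direction of $\omega_{j(y)}-y$. Define
$$\nu(y)=\int_{\R^n}\nu_0\big(y+\sqrt{\delta/2}\,z\big)\,\gamma_n(dz).$$
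The bounds for $D^i\nu$ follow by differentiating the Gaussian kernel.

We estimate the averages over the $\omega_j$ of the three quantities in \eqref{code1} and \eqref{code2}. Fix $j$. Under $\Pp_{\omega_j}$, averaged over all the points, $Y$ is a Brownian motion, $\omega_j=Y_8$, and the other points are independent of $Y$. Let $Z$ be an independent vector with law $\gamma_n$. For $\sigma\in[1+\delta,\sigma_*]$ put $Y'=Y_\sigma+\sqrt{\delta/2}\,Z$. We have
$$\log\pi_{Y_8}(1,y)=\iota+\frac{|Y_8|^2}{16}-\frac{|Y_8-y|^2}{14}.$$
For $y=Y_1$ this variable has mean $\iota$. For $y=Y'$ its mean is at least $\iota+n\delta/28=\iota+4\kappa$. In both cases the variance is at most $Cn$, so that
\begin{equation}\label{cheb}
\Pp\big(\pi_{Y_8}(1,Y_1)>e^{\iota+\kappa}\big)\le C\delta,\qquad\Pp\big(\pi_{Y_8}(1,Y')\le e^{\iota+3\kappa}\big)\le C\delta.
\end{equation}

For fixed $y$, each $\pi_{\omega_i}(1,y)$ has mean $1$. We apply \eqref{LLN} with $M=e^{\iota+\kappa}$ and integrate in $y$. By the first inequality in \eqref{cheb}, the average of $\int|\Pi(1,\cdot)-1|\,d\gamma_n$ is at most $C\delta$.

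By Markov's inequality, the probability that $\pi_{\omega_i}(1,Y')>e^{\iota+3\kappa}$ for some $i\ne j$ is at most $e^{-\kappa}$. With \eqref{cheb} this gives $\Pp(j(Y')\ne j)\le C\delta$. If $j(Y')=j$, then $\nu_0(Y')=\xi'/|\xi'|$, where $\xi'=(Y_8-Y')/\sqrt{n(8-\sigma_*)}$. So in every case
$$|\xi_j-\nu_0(Y')|\le\big||\xi_j|-1\big|+2|\xi'-\xi_j|+2\chi_{\{j(Y')\ne j\}}.$$
The vector $\sqrt n\,\xi_j$ has law $\gamma_n$, and $\E|\xi'-\xi_j|^2\le m\delta$. Hence $\E|\xi_j-\nu(Y_\sigma)|\le C\sqrt{m\delta}$, and $\Pp(\Omega_j^c)\le Cm\sqrt{m\delta}$.

Finally, $m^2/n\le m^2\delta^3$ is small, so Gaussian concentration gives $\E e^{m||\xi_j|-1|}\le2$. If $\delta_0$ is small, \eqref{code1} and \eqref{code2} hold together with positive probability, by Markov's inequality.
\end{proof}

\begin{thm}\label{sharp}
Let $I=(-1,\infty)$, $\theta\in[0,1]$ and $\eps\in(0,1/2]$. There is $c=c(\eps,\theta)>0$ such that, for every $d\ge1$ and $\lambda>1$, there are a smooth $\beta$ satisfying \eqref{small} and a positive $f\in L^1(\Rd,\mu_0)$ with
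$$\mu_1\big(G(1,0)f>\lambda\|f\|_{L^1(\Rd,\mu_0)}\big)\ge\frac c\lambda\,\Phi_\theta(d,\lambda).$$
If $\theta=1$ and $d\le\log\lambda$, we may also require $\|D^j\beta\|_\infty\le C_j\eps$ for every $j$, with absolute constants $C_j$.
\end{thm}
\begin{proof}
For $\lambda$ in a bounded range we take $\beta=0$ and $f(x)=e^{x_1}$. So we assume that $\Lambda=\log\lambda$ is large, depending on $\eps$ and $\theta$. It is enough to obtain \eqref{small} with $C\eps$ in place of $\eps$, where $C$ is absolute. An example in a given dimension is also an example in all higher dimensions, since we can add variables on which $\beta$ and $f$ do not depend.

{\em Step 1: a change of variables.} Let $\widetilde\beta(\sigma,z)$ be a smooth vector field which vanishes for $\sigma\le1$ and satisfies, for some $\ell\in(0,1]$,
\begin{equation}\label{derivs}
\|D^j\widetilde\beta\|_\infty\le C_j\,\eps\,\ell^{1+\theta-j},\qquad j\ge0.
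\end{equation}
Set $\beta(t,x)=2e^{1-t}\widetilde\beta(e^{2(1-t)},e^{1-t}x)$. Then \eqref{small} holds with $C\eps$, by interpolation. Since $\beta=0$ for $t\ge1$, tightness and \eqref{inv} give $\mu_1=\gamma_d$. If $Z$ solves $dZ_\sigma=\widetilde\beta(\sigma,Z_\sigma)d\sigma+dW_\sigma$, then $r\mapsto e^{-r}Z_{e^{2r}}$ is the process associated with $G(1,0)$. Hence, for $f(z)=\widetilde f(ez)>0$,
$$g(z):=G(1,0)f(z)=\E\big[\widetilde f(Z_{e^2})\,\big|\,Z_1=z\big],\qquad\|f\|_{L^1(\Rd,\mu_0)}=\int_{\Rd}g\,d\gamma_d.$$

Below we fix $\varrho\in[1/\Lambda,1]$. For every $p\in[\sqrt\Lambda,2\sqrt\Lambda]$ we construct $\widetilde\beta$, $\widetilde f$ and a set $A$ of Gaussian measure at least $1/2$ such that
\begin{equation}\label{peak}
g\ge\frac{c_1}\varrho\,e^{p^2/2}\int_{\Rd}g\,d\gamma_d\qquad\text{in }[p,p+\varrho]\times A,
\end{equation}
with an absolute constant $c_1$ (the factor $A$ is absent if $d=1$). As $\Lambda$ is large, we can then choose $p$ so that $c_1e^{p^2/2}/\varrho=2\lambda$. Since $\gamma_1([p,p+\varrho])\ge c\min\{\varrho,1/p\}e^{-p^2/2}$, we get
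\begin{equation}\label{lower}
\lambda\,\gamma_d\Big(g>\lambda\int_{\Rd}g\,d\gamma_d\Big)\ge c\min\Big\{1,\frac1{\varrho\sqrt\Lambda}\Big\}.
\end{equation}

{\em Step 2: the case $d\le\Lambda$.} We work in one dimension. Let $k\ge1$ and $\ell\le1$ satisfy $k^2=\eps\sqrt\Lambda\,\ell^{3+\theta}$. We take $k=1$ if $\theta<1$, and $\ell=1$ if $\theta=1$. In both cases
$$\varrho:=\ell/\sqrt k=(\eps\sqrt\Lambda)^{-1/(3+\theta)}.$$
Consider the P\"oschl--Teller potential and its ground state,
$$V(x)=\frac{k(k+1)}{2\ell^2}\sech^2(x/\ell),\qquad H(x)=\sech^k(x/\ell),$$
which satisfy $\frac12H''+VH=\frac{k^2}{2\ell^2}H$. The function
$$v(\sigma,x)=\exp\Big(px-\frac\sigma2\Big(p^2+\frac{k^2}{\ell^2}\Big)\Big)H(x-p\sigma)$$
solves $D_\sigma v+\frac12D^2v=-V(x-p\sigma)v$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta(\sigma)=0$ for $\sigma\le1$ and $\zeta(\sigma)=1$ for $\sigma\ge1+1/\|V\|_\infty$. Set
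$$\widetilde\beta(\sigma,x)=\zeta(\sigma)\Big(\frac V{p+H'/H}\Big)(x-p\sigma),\qquad\widetilde f=v(e^2,\cdot).$$
We have $|H'/H|\le k/\ell\le\Lambda^{1/4}\le p/2$. Hence $|D^j\widetilde\beta|\le C_jk^2\ell^{-2-j}/p$, which gives \eqref{derivs}. Moreover
$$D_\sigma v+\tfrac12D^2v+\widetilde\beta\,Dv=-(1-\zeta(\sigma))V(x-p\sigma)\,v,$$
so the Feynman--Kac formula yields $e^{-1}v(1,\cdot)\le g\le v(1,\cdot)$.

From $1+kx^2/2\le\cosh^kx\le e^{kx^2/2}$ we get $\int H\,d\gamma_1\le C\varrho$, and $H\ge e^{-1/2}$ in $[0,\varrho]$. Since $\int e^{px-p^2/2}H(x-p)\,\gamma_1(dx)=\int H\,d\gamma_1$, estimate \eqref{peak} follows. The right hand side of \eqref{lower} is at least $c\,\Phi_\theta(d,\lambda)$, because $d\le\Lambda$. The last assertion of the theorem follows from \eqref{derivs} with $\ell=1$.

{\em Step 3: the case $d>\Lambda$.} We work in $\R\times\R^n$, with variables $(x,y)$ and $n=\min\{d-1,\lfloor\Lambda^4\rfloor\}$. Set
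$$\varrho=\ell=(\eps\sqrt n)^{-1/(3+\theta)},\qquad\delta=\ell^2.$$
Since $n\ge\Lambda-1$ is large, Lemma \ref{code} applies. We use its notation and put $a=\sqrt{n/(8-\sigma_*)}$. The functions
$$w(\sigma,x)=1+e^{(\sigma_*-\sigma)/(2\delta)}\sech(x/\ell),\qquad V=\frac1\delta\Big(1-\frac1w\Big)\sech^2(x/\ell)$$
satisfy
$$D_\sigma w+\tfrac12D^2w+Vw=0,\qquad0\le V\le1/\delta,\qquad|D^jV|\le C_j\ell^{-2-j},$$
$$1\le w(\sigma_*,\cdot)\le2,\qquad w(1,x)=1+\ell^{-1}\sech(x/\ell).$$
Let $\zeta:\R\to[0,1]$ be smooth, supported in $[1,\sigma_*]$ and equal to $1$ in $[1+\delta,\sigma_*-\delta]$. Define
$$\widetilde\beta(\sigma,x,y)=\Big(0,\ \frac{\zeta(\sigma)}aV(\sigma,x-p\sigma)\,\nu(y)\Big),\qquad\widetilde f(x,y)=e^{px-p^2e^2/2}\,\Pi(e^2,y);$$
note that $e^2<8$. We have $\|D^j\widetilde\beta\|_\infty\le C_j\ell^{-2-j}/\sqrt n$, which is \eqref{derivs}.

Write $Z=(X,Y+U)$, where $(X,Y)$ is a Brownian motion starting from $(x,y)$ at time $1$, and
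$$U_\sigma=\frac1a\int_1^\sigma\zeta(r)V(r,X_r-pr)\,\nu(Y_r+U_r)\,dr.$$
Set $S=\int_1^{\sigma_*}V(r,X_r-pr)\,dr$. Then $0\le S\le m$ and $|U_\sigma|\le S/a$. The drift vanishes after time $\sigma_*$, and $e^{px-p^2\sigma/2}\Pi(\sigma,y)$ solves the backward heat equation. Therefore
\begin{equation}\label{g}
g(x,y)=\frac1N\sum_{j=1}^N\E\Big[e^{pX_{\sigma_*}-p^2\sigma_*/2}\,\pi_{\omega_j}(\sigma_*,Y_{\sigma_*})\,e^{S_j}\Big],
\end{equation}
where, by the definition of $\pi_\omega$,
$$S_j=a\langle\xi_j,U_{\sigma_*}\rangle-\frac{|U_{\sigma_*}|^2}{2(8-\sigma_*)}.$$

We claim that
\begin{equation}\label{Sj}
S_j\le S+m\big||\xi_j|-1\big|\quad\text{everywhere},\qquad S_j\ge S-C\quad\text{in }\Omega_j.
\end{equation}
The first inequality follows from $S_j\le|\xi_j|S$. For the second one, note that in $\Omega_j$
$$|aU_{\sigma_*}-S\xi_j|\le\frac1\delta\int_1^{\sigma_*}|\zeta(r)\nu(Y_r+U_r)-\xi_j|\,dr\le6+1+\frac{Cm^2}{a\ell}\le C.$$
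The three terms come from the two end intervals of length $\delta$, from the definition of $\Omega_j$, and from $\Lip(\nu)\le C/\ell$; the last one is bounded because $a\ell\ge c/\delta$. Since $S|\xi_j|^2\ge S-2$ in $\Omega_j$ and $|U_{\sigma_*}|\le m/a\le C$, the claim follows.

By the Cameron--Martin and Feynman--Kac formulae,
$$\tfrac12\,e^{px-p^2/2}w(1,x-p)\le\E\big[e^{pX_{\sigma_*}-p^2\sigma_*/2}e^S\big]\le e^{px-p^2/2}w(1,x-p).$$
The variable $S$ depends only on $X$, while $\xi_j$ and $\Omega_j$ depend only on $Y$. So \eqref{g}, \eqref{Sj} and \eqref{code2} give
$$\int g\,d\gamma_{n+1}\le4\int_\R w(1,\cdot)\,d\gamma_1\le12,\qquad g(x,y)\ge c\,e^{px-p^2/2}w(1,x-p)\,\widetilde\Pi(y),$$
where
$$\widetilde\Pi(y)=\frac1N\sum_{j=1}^N\E\big[\pi_{\omega_j}(\sigma_*,Y_{\sigma_*})\chi_{\Omega_j}\,\big|\,Y_1=y\big]\le\Pi(1,y).$$
The integral of $\Pi(1,\cdot)-\widetilde\Pi$ with respect to $\gamma_n$ is $N^{-1}\sum_j\Pp_{\omega_j}(\Omega_j^c)$. By \eqref{code1}, $\int|\widetilde\Pi-1|\,d\gamma_n\le1/4$, so that $A=\{\widetilde\Pi\ge1/2\}$ has measure at least $1/2$. As $w(1,\cdot)\ge1/(2\ell)$ in $[0,\ell]$, we obtain \eqref{peak}.

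Now \eqref{lower} gives the lower bound $c\min\{1,n^{1/(6+2\theta)}/\sqrt\Lambda\}$. This is at least $c\,\Phi_\theta(d,\lambda)$ both for $n=d-1$ and for $n=\lfloor\Lambda^4\rfloor$.
\end{proof}

\subsection{The autonomous case}
The constant in Theorem \ref{auto} must depend on $d$. In fact, uniformly in the dimension, there is no restriction at all on the distribution of $T(1)f$.

\begin{thm}\label{nofree}
Let $h\ge0$ satisfy $\int_\R h\,d\gamma_1=1$, and let $\eps\in(0,1/2]$. There are $d\ge2$, a smooth time independent $\beta$ with $\sum_{j=0}^2\|D^j\beta\|_\infty\le\eps$, and a positive $f\in L^1(\Rd,\mu)$, such that the first marginal of the invariant measure $\mu$ is $\gamma_1$ and
$$\int_{\Rd}|T(1)f(x)-h(x_1)|\,\mu(dx)\le\eps.$$
Consequently, for every $\lambda>1$ and $\eps\in(0,1/2]$, the supremum of
$$\lambda\,\mu\big(T(1)f>\lambda\|f\|_{L^1(\Rd,\mu)}\big)$$
over all $d$, all $\beta$ satisfying the above bound and all positive $f$ is equal to $1$.
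\end{thm}
\begin{proof}
By approximation in $L^1(\R,\gamma_1)$ we may assume that $h$ is smooth, positive and constant outside a compact set. Then $V:=-(h''-xh')/h$ belongs to $C_c^\infty(\R)$. Fix $\eta\in(0,1/2)$ and $\zeta\in C_c^\infty((1,3))$, with $0\le\zeta\le1$ and $\zeta=1$ in $[e^\eta,e]$.

We work in $\R\times\R^N$ and set $a=\sqrt{2\log N}$. Define $\xi:\R^N\to\R^N$ by $\xi_j(y)=\zeta(y_j/a)\,a/y_j$. Let $P(z)=\vartheta(|z|^2)z$, where $\vartheta\in C_c^\infty(\R)$ equals $1$ in $[0,1]$. Put
$$\beta(x,y)=\big(0,\ a^{-1}V(x)P(\xi(y))\big).$$
The map $P$ and the derivatives of $P$ and $\xi$ are bounded independently of $N$. Hence $\sum_{j\le2}\|D^j\beta\|_\infty\le C/a$, with $C$ independent of $N$. Next, set $a_\sigma=ae^{\sigma-\eta}$ and
$$\Pi_\sigma(y)=\frac1N\sum_{j=1}^Ne^{a_\sigma y_j-a_\sigma^2/2},\qquad f(x,y)=h(x)\Pi_1(y).$$

Let $(X_\sigma,Y_\sigma)_{\sigma\in\R}$ be the stationary Ornstein--Uhlenbeck process, with filtration $(\mathcal F_\sigma)$. For large $N$ the contraction principle gives a unique bounded solution of
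$$U_\sigma=\frac1a\int_{-\infty}^\sigma e^{r-\sigma}V(X_r)P(\xi(Y_r+U_r))\,dr.$$
It is adapted, and $|U_\sigma|\le C/a$. The process $Z=(X,Y+U)$ is the stationary diffusion associated with $T(t)$. In particular $Z_0$ has law $\mu$, whose first marginal is therefore $\gamma_1$, and $T(1)f(Z_0)=\E[f(Z_1)|\mathcal F_0]$. We have
$$f(Z_1)=\frac{h(X_1)}N\sum_{j=1}^Ne^{a_1Y_{1,j}-a_1^2/2}e^{S_j},\qquad S_j=\int_{-\infty}^1e^{r-\eta}V(X_r)P_j(\xi(Y_r+U_r))\,dr.$$

Under the probability $\Pp_j=e^{a_1Y_{1,j}-a_1^2/2}\,\Pp$ the coordinate $Y_{r,j}$ is shifted by $a_r$ for $r\le1$, and the other coordinates are unchanged. So, for fixed $r$ and $N\to\infty$, we have $Y_{r,j}/a\to e^{r-\eta}$ and $\max_{i\ne j}Y_{r,i}/a\to1$ in $\Pp_j$-probability. With probability tending to $1$, only the $j$-th component of $\xi(Y_r+U_r)$ can be nonzero, and then $P$ acts as the identity. The integrand in $S_j$ is bounded by $Ce^r$. By dominated convergence,
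$$\E_j|e^{S_j}-e^S|\to0,\qquad S:=\int_0^1V(X_r)\zeta(e^{r-\eta})\,dr,$$
and by symmetry this expectation does not depend on $j$. Hence
$$\E\big|f(Z_1)-h(X_1)e^S\,\Pi_1(Y_1)\big|\to0.$$

The processes $X$ and $Y$ are independent, and $\Pi_\sigma(Y_\sigma)$ is a martingale. Conditioning on $\mathcal F_0$ we get
$$\E\big|T(1)f(Z_0)-h_\eta(X_0)\Pi_0(Y_0)\big|\to0,\qquad h_\eta(x):=\E[h(X_1)e^S\,|\,X_0=x].$$
Since $a_0^2/2=e^{-2\eta}\log N$, inequality \eqref{LLN} with $\log M=e^{-\eta}\log N$ gives $\E|\Pi_0(Y_0)-1|\to0$. (This is the high temperature phase of the random energy model \cite{Der}.) Thus $\|T(1)f-h_\eta\|_{L^1(\mu)}\to0$ as $N\to\infty$.

By the Feynman--Kac formula, $h(x)=\E[h(X_1)e^{\int_0^1V(X_r)dr}\,|\,X_0=x]$. Since $\zeta(e^{r-\eta})=1$ for $2\eta\le r\le1$, it follows that $|\log(h_\eta/h)|\le2\eta\|V\|_\infty$. We choose first $\eta$ small and then $N$ large, and the first statement is proved.

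For the second one, take $h=\lambda'\chi_A$ with $\lambda'>\lambda$ and $\gamma_1(A)=1/\lambda'$. Letting the error in the first statement tend to $0$, we see that the supremum is at least $\lambda/\lambda'$. It is at most $1$ by Markov's inequality.
\end{proof}

\section{Semilinear problems}

We return to \eqref{CP} and prove the endpoint case of the hypercontractivity estimate of \cite{AL}. A mild solution is a measurable function $u$ such that $\|u(t,\cdot)\|_{L^1(\Rd,\mu_t)}$ is bounded on bounded intervals and
$$u(t,\cdot)=G(t,s)f+\int_s^tG(t,r)\psi(r,u(r,\cdot))\,dr,\qquad t\ge s.$$

\begin{thm}\label{semilinear}
Let Hypotheses \ref{base} and \ref{LSI} hold. Let $\psi:I\times\R\to\R$ be continuous, and Lipschitz continuous in the second variable uniformly for $t$ in bounded intervals. Assume that $\xi\psi(t,\xi)\le\psi_0\xi^2$ for some $\psi_0\in\R$. Then for every $f\in L^1(\Rd,\mu_s)$ problem \eqref{CP} has a unique mild solution $u_f$, and
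$$\mu_t\big(|u_f(t,\cdot)|>\lambda e^{\psi_0(t-s)}\|f\|_{L^1(\Rd,\mu_s)}\big)\le\frac C\lambda\,\Phi_\theta(d,\lambda),\qquad t>s,\ \lambda>1,$$
with the constant of Theorem \ref{main}. In the setting of Theorem \ref{auto}, the right hand side can be replaced by $C(d,L,K,t-s)/(\lambda\sqrt{\log\lambda})$.
\end{thm}
\begin{proof}
Our assumptions imply $\psi(t,0)=0$. Let first $f\in C_b(\Rd)$. By \cite[Thms.~4.1 and 5.7]{AL}, there is a global mild solution $u_f$, which is classical and bounded on bounded time intervals. It solves $D_tu=\A(t)u+Vu$, where $V=\psi(t,u_f)/u_f$ if $u_f\ne0$ and $V=\psi_0$ otherwise. The potential $V$ is bounded on bounded time intervals, and $V\le\psi_0$. The Feynman--Kac formula gives
\begin{equation}\label{dom}
|u_f(t,\cdot)|\le e^{\psi_0(t-s)}G(t,s)|f|.
\end{equation}
The same argument, applied to a difference of solutions, gives $|u_f(t,\cdot)-u_g(t,\cdot)|\le C_TG(t,s)|f-g|$ for $s\le t\le T$.

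Now let $f_n\in C_b(\Rd)$ converge to $f$ in $L^1(\Rd,\mu_s)$. By \eqref{inv}, $u_{f_n}(t,\cdot)$ converges in $L^1(\Rd,\mu_t)$, uniformly for $t\in[s,T]$. The limit is a mild solution and satisfies \eqref{dom}. Uniqueness follows from Gronwall's lemma, since $G(t,r)$ is a contraction between the $L^1$ spaces. The estimates follow from \eqref{dom} and Theorems \ref{main} and \ref{auto}.
\end{proof}

Theorem \ref{sharp}, with $\psi(t,\xi)=\psi_0\xi$, shows that the factor $\Phi_\theta$ is optimal here too.

\appendix
\section{Estimates for the transition densities}

Gaussian bounds for equations with Lipschitz drift are well known. We prove the version used in Proposition \ref{red}, since we need the dependence on $d$. Under Hypothesis \ref{base} there are $\tau_0\in(0,1/(4L^3)]$ and $C_0\ge1$, depending only on $L$, such that for $\tau=t-s\le\tau_0$ the law of $X_\tau$ has a density $p(t,s,x,\cdot)$ with
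\begin{equation}\label{kernel}
e^{-C_0(d+(|x|^2+|y|^2)/\tau)}\le\tau^{d/2}p(t,s,x,y)\le e^{C_0d}\min\big\{1,e^{(C_0|x|^2-|y|^2/C_0)/\tau}\big\}.
\end{equation}

Let $\Sigma_\sigma=2\int_0^\sigma Q(t-r)\,dr$ and $\cN^\circ_\sigma=\cN_\sigma-\Sigma_\sigma\Sigma_\tau^{-1}\cN_\tau$. The centered Gaussian process $\cN^\circ$ is independent of $\cN_\tau$, it vanishes at $\sigma=\tau$, and the covariance of $\cN^\circ_\sigma$ is at most $2L\tau\,{\rm Id}$. Given $\cN^\circ$, we have $X_\tau=\Theta(\cN_\tau)$, where
$$\Theta(z)=\X[x+\cN^\circ+\Sigma_\cdot\Sigma_\tau^{-1}z]_\tau.$$
Since $\|\Sigma_\sigma\Sigma_\tau^{-1}\|\le L^2$, the integral equation and \eqref{lin} give $\Lip(\Theta-{\rm Id})\le2L^3\tau\le1/2$. So $\Theta$ is a bijection, both $\Theta$ and its inverse have Lipschitz constant at most $2$, and the Jacobian of $\Theta$ lies in $[2^{-d},2^d]$. The conditional density $q$ of $X_\tau$ therefore satisfies
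$$e^{-Cd-C|y-\Theta(0)|^2/\tau}\le\tau^{d/2}q(y)\le e^{Cd-c|y-\Theta(0)|^2/\tau}.$$
From $|b(t,x)|\le L(\sqrt d+|x|)$ and $L\tau\le1/2$ we get
$$\frac{|\Theta(0)|^2}\tau\le C\Big(\frac{|x|^2}\tau+d+\int_0^\tau|\cN^\circ_\sigma|^2d\sigma\Big).$$

Now take the expectation over $\cN^\circ$. Jensen's inequality gives the lower bound in \eqref{kernel}. The upper bound $e^{C_0d}$ is immediate. For the other one we use $|y-\Theta(0)|^2\ge|y|^2/2-|\Theta(0)|^2$ and
$$\E\exp\Big(C\int_0^\tau|\cN^\circ_\sigma|^2d\sigma\Big)\le\frac1\tau\int_0^\tau\E e^{C\tau|\cN^\circ_\sigma|^2}d\sigma\le(1-4CL\tau^2)^{-d/2}\le2^d,$$
which holds if $\tau_0$ is small enough.

\end{document}
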